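\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}

\title{A limit group with an index two subgroup of smaller rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a hyperbolic limit group $G$ with a subgroup of index two
that can be generated by fewer elements than $G$. This answers a
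question of Kochloukova and Zalesskii in the negative. The subgroup is
generated by transmitting squares through the edges of a graph of
groups, and the rank of $G$ is bounded from below using foldings and
small cancellation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $d(G)$ denote the rank of a group $G$, that is, its least number of
generators. By Schreier's formula, the rank of a finitely generated
non-abelian free group strictly increases on passing to a proper
subgroup of finite index. The same happens for closed hyperbolic
surface groups. Limit groups, or finitely generated fully residually
free groups, share many properties with these two classes. Kochloukova
and Zalesskii \cite{KZ} asked whether they share this one, having
answered the analogous question for pro-$p$ limit groups. We quote the
question in the form given in \cite[Question*]{WG}.

\begin{question}\label{q:KZ}
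Let $G$ be a non-abelian limit group and let $U$ be a normal subgroup
of prime index. Is $d(U)>d(G)$?
\end{question}

The known results point to a positive answer. Weigel and Gutierrez
\cite{WG} proved the corresponding inequality for first Betti numbers.
They deduced that $d(U)>d(G)$ if $G^{ab}$ is torsion free and
$d(G)=d(G^{ab})$, and they also proved it for certain one-relator limit
groups. Bridson and Kochloukova \cite{BK} showed that along an
exhausting chain of finite index normal subgroups the rank is
asymptotic to $-\chi(G)$ times the index. We show that the answer is
nevertheless negative, and that the rank can even go down.

\begin{thm}[The Main Theorem]\label{thm:main}
There is a non-abelian hyperbolic limit group $G$ with a subgroup $U$
of index two such that
\[ d(U)=d(G)-1. \]
\end{thm}

This is the largest possible drop, since a subgroup of prime index and
one more element generate the whole group. The theorem may be compared
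with a result of Levitt \cite{Levitt}, according to which a finite
index subgroup of a generalized Baumslag--Solitar group never has
smaller rank. As noted in the same paper, the Rips construction gives
rank drops in general hyperbolic groups. It does so by means of
finitely generated normal subgroups of small rank, and it provides no
control on residual freeness.

The idea of the construction is the following. Suppose that an edge of
a graph of groups identifies two elements $u,u'$ lying outside $U$. If
a subgroup of $U$ contains the stable letter and $u^2$, then it also
contains $u'^2$. In the terminology of \cite{Touikan} this is a
\emph{transmission}. Each such edge costs one generator both in $G$ and
in $U$, so we may use as many of them as we like. We arrange that
transmitted squares supply all the additional generators that
Schreier's formula would lead one to expect. On the other hand, $G$
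will have a quotient in which one more generator is needed to produce
an element outside the image of $U$.

\subsection{Definitions and notation}

We write $g^h=h^{-1}gh$, and $F_n$ is the free group of rank $n$. We
use Bass--Serre theory, Britton's Lemma and the theorems of Kurosh and
Grushko freely; see \cite{Serre,LS}.

\subsubsection{Parities}

\begin{defn}
A \emph{parity} on a group is an epimorphism to $\Z/2$. The elements of
its kernel are \emph{even} and the others are \emph{odd}. For a
subgroup $H$ we denote by $H^+$ the group of even elements of $H$.
\end{defn}

\subsubsection{Limit groups and centralizer extensions}

\begin{defn}
Non-trivial elements $u_1,\ldots,u_k$ of a limit group $T$ are
\emph{independent} if the centralizer of each $u_j$ is $\bk{u_j}$ and
$u_i$ is not conjugate to $u_j^{\pm1}$ for $i\neq j$. In this case we
write
\[ T(u_1,\ldots,u_k)=\bk{T,\tau_1,\ldots,\tau_k\mid
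   \tau_ju_j=u_j\tau_j,\ 1\le j\le k}. \]
\end{defn}

The following facts are standard \cite{KM,Sela,CG}. The second is
obtained by extending one centralizer at a time.

\begin{thm}\label{thm:facts}
\begin{enumerate}
\item Finitely generated subgroups of limit groups are limit groups. In
  a limit group the centralizer of a non-trivial element is free
  abelian and malnormal.
\item If $u_1,\ldots,u_k$ are independent in a limit group $T$, then
  $T(u_1,\ldots,u_k)$ is a limit group. If $T$ is free, then every
  non-cyclic abelian subgroup of $T(u_1,\ldots,u_k)$ is conjugate into
  some $\bk{u_j,\tau_j}$.
\item A limit group that does not contain $\Z^2$ is hyperbolic.
\end{enumerate}
\end{thm}

\section{The construction of the group $G$}\label{sec:construction}

In this section we define $G$ and derive the Main Theorem from a
sequence of statements whose proofs occupy the rest of the paper.

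\subsection{Auxiliary results}

The next two lemmas are proved in Section \ref{sec:gluing}.

\begin{lem}\label{lem:glue}
Let $u_1,\ldots,u_k$ be independent in a limit group $T$. Let $\G$ be a
connected graph of groups with oriented edges $e_1,\ldots,e_k$, none of
which is a loop, and whose vertex groups are copies of finitely
generated subgroups of $T$. Suppose that the edge groups are infinite
cyclic, and that $e_j$ identifies an element $u_j^{g_j}$ of its initial
vertex group with an element $u_j^{h_j}$ of its terminal vertex group,
where $g_j,h_j\in T$. Then the inclusions of the vertex groups and the
assignment
\[ e_j\mapsto g_j^{-1}\tau_j^{-1}h_j \]
embed $\pi_1(\G)$ in $T(u_1,\ldots,u_k)$. If no vertex group contains
$\Z^2$, then $\pi_1(\G)$ is a hyperbolic limit group.
\end{lem}

\begin{lem}\label{lem:retract}
Let $v_1,\ldots,v_r$ be independent in a finitely generated free group
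$K$, and let $\rho:K(v_1,\ldots,v_r)\to K$ be the retraction that kills
the stable letters. If $v_1,\ldots,v_r,\rho(u_1),\ldots,\rho(u_k)$ are
independent in $K$, then $u_1,\ldots,u_k$ are independent in
$K(v_1,\ldots,v_r)$.
\end{lem}

\subsection{The group $L$}\label{sec:L}

Choose distinct primes $q_1,\ldots,q_6>10^{10}$ such that the integers
\[ \mu_s=(q_s+1)^{q_s}-1 \]
satisfy
\begin{equation}\label{eq:coprime}
\gcd(\mu_s,\mu_{s+3})=1,\qquad s=1,2,3.
\end{equation}
It is enough to take $q_{s+3}\equiv-1 \pmod{\mu_s}$, which is possible
by Dirichlet's theorem.

Let $K=F(a,b)$, and let $\alpha,\beta:K\to\Z/2$ be the exponent sums of
$a$ and of $b$ modulo $2$. Give $K$ the parity $\alpha$. Then $K^+$ is
generated by
\[ g_1=b,\qquad g_2=a^2b,\qquad g_3=aba^3. \]
Put $g_4=g_1$.

A \emph{leaf} consists of a word $\omega(x,y)$ and two non-commuting
elements $\xi,\eta\in K$. Its \emph{value} is $v=\omega(\xi,\eta)$. We
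shall use the following leaves.
\begin{itemize}
\item[(I)] For $j\in\{1,2,3\}$ and $h\in\{1,2\}$, the leaf
\[ \omega=x^{q_1}y^{q_2},\qquad \xi=g_j^{2h},\qquad \eta=g_{j+1}. \]
\item[(II)] For $1\le s\le6$ and $1\le h\le12$, the leaf
\[ \omega=x^{q_s+1}yx^{-1}y^{-1},\qquad \xi=a^{-2h}b,\qquad \eta=a. \]
We call this the leaf $(s,h)$ of type II.
\end{itemize}
There are $r=78$ leaves in all. Number them, and write
$\omega_i,\xi_i,\eta_i,v_i$ for the data of the $i$th one. Let
$g\mapsto\bar g$ be the automorphism of $K$ that exchanges $a$ and $b$.

\begin{lem}\label{lem:leaves}
We have $\alpha(v_i)=0$ and $\beta(v_i)=1$ for all $i$. The values of
the leaves of type I generate $K^+$. The elements
$v_1,\ldots,v_r,\bar v_1,\ldots,\bar v_r,ab$ are independent in $K$.
\end{lem}

\begin{proof}
The first assertion is immediate. The subgroup generated by
$g_j^{2q_1}g_{j+1}^{q_2}$ and $g_j^{4q_1}g_{j+1}^{q_2}$ contains
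$g_j^{2q_1}$ and $g_{j+1}^{q_2}$. Since $\gcd(2q_1,q_2)=1$, the second
assertion follows.

A value of type I is not a proper power by the
Lyndon--Sch\"utzenberger theorem \cite{LSch}, which says that if
$x^ky^l=z^n$ in a free group with $k,l,n\ge2$ then $x$ and $y$ commute.
For a leaf of type II, the pair $\xi,\eta$ is a basis of $K$, and the
cyclically reduced word $\omega$ contains the letter $y$ with positive
exponent only once. So these values are not proper powers either.

In $K^{ab}=\Z^2$ the values of type I have classes
\[ (2q_2,\,2hq_1+q_2),\quad (4hq_1+4q_2,\,2hq_1+q_2),\quad
   (8hq_1,\,2hq_1+q_2), \]
and those of type II have classes $(-2hq_s,q_s)$. These classes are
distinct and all have positive second coordinate, so the $v_i$ are
independent. Finally, $(\alpha,\beta)$ takes the three different values
$(0,1)$, $(1,0)$, $(1,1)$ on $v_i$, $\bar v_i$, $ab$ respectively.
\end{proof}

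Let
\[ T=K(v_1,\ldots,v_r,\bar v_1,\ldots,\bar v_r), \]
with stable letters $t_1,\ldots,t_r,\bar t_1,\ldots,\bar t_r$ and
retraction $\rho:T\to K$. The involution $g\mapsto\bar g$ extends to
$T$ by exchanging $t_i$ and $\bar t_i$. We extend $\alpha$ and $\beta$
to $T$ by composing with $\rho$. Put
\[ x_i=\xi_i^{t_i},\qquad y_i=\eta_i^{t_i},\qquad
   L=\bk{K,x_1,y_1,\ldots,x_r,y_r}\le K(v_1,\ldots,v_r)\le T. \]
Lemma \ref{lem:glue}, applied to a star with central vertex group $K$,
shows that $L$ is a hyperbolic limit group with presentation
\begin{equation}\label{eq:L}
L=\bk{a,b,x_i,y_i\mid \omega_i(x_i,y_i)=v_i,\ 1\le i\le r}.
\end{equation}

\subsection{The groups $R$ and $\Gamma_{k,n}$}

Divide the $m=156$ symbols $x_i,y_i$ into six sets $Y_1,\ldots,Y_6$ as
follows. Both symbols of the leaf $(s,h)$ of type II go into $Y_s$. For
a leaf of type I, the symbol $x_i$ goes into $Y_1$ and $y_i$ goes into
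$Y_2$. Thus $d_s=|Y_s|$ is $30$ for $s\le2$ and $24$ for $s\ge3$. Let
$B_s\cong(\Z/q_s)^{d_s}$ be the elementary abelian group with basis
$Y_s$, and enumerate this basis as $c_{s,1},\ldots,c_{s,d_s}$. The
group
\[ B=B_1*\cdots*B_6 \]
has rank $m$, and every word $\omega_i(x_i,y_i)$ is trivial in it.

The following proposition is proved in Section \ref{sec:R}.

\begin{prop}\label{prop:R}
There is a quotient $R$ of $B*\bk{\sigma\mid\sigma^2}$, and a parity on
$R$ for which $\sigma$ is odd, with the following properties.
\begin{enumerate}
\item $R^+$ is the image of $B$.
\item The group $\widehat R=R/\ncl{\sigma}$ has rank $m$.
\item If $J\le R$ has rank $k\le m$ and contains a conjugate of
  $\sigma$, then the image of $J$ in $\widehat R$ has rank less than
  $k$.
\end{enumerate}
\end{prop}

Let $\Gamma_{k,n}$ be the amalgamated product, over $\bk{\sigma}$, of
$k$ copies of $R$ and one copy of $\bk{\sigma}\times F_n$. The parity
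of $R$ extends to $\Gamma_{k,n}$ with $F_n$ even. In Section
\ref{sec:fold} we deduce the following from Proposition \ref{prop:R}.

\begin{prop}\label{prop:lower}
For $k\ge2$ and $n\ge0$ we have $d(\Gamma_{k,n})\ge km+n+1$.
\end{prop}

\subsection{Generating $L^+$ with the help of squares}

By (\ref{eq:L}) and Lemma \ref{lem:leaves} there is an epimorphism
$\pi:L\to R$ that sends $a$ to $\sigma$, sends $b$ to $1$, and sends
each $x_i,y_i$ to the corresponding basis element of some $B_s$. We
give $L$ the parity pulled back by $\pi$. It agrees with $\alpha$ on
$K$, and all the $x_i,y_i$ are even. Let
\[ \W=\{w\in L\mid \pi(w)\text{ is conjugate to }\sigma
   \text{ and }\beta(w)=1\}. \]
The proof of the next proposition is given in Section
\ref{sec:squares}.

\begin{prop}\label{prop:seed}
There are a subgroup $X\le L^+$ and disjoint finite sets
$\U_1,\U_2\subset\W$ such that:
\begin{enumerate}
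\item $X$ is generated by $m$ elements and contains $K^+$;
\item $L^+=\bk{X,\ u^2\ (u\in\U_j)}$ for each $j\in\{1,2\}$;
\item the family consisting of $ab$ and all the elements $u$ and
  $\bar u$, for $u\in\U_1\cup\U_2$, is independent in $T$.
\end{enumerate}
\end{prop}

\subsection{The groups $P$ and $G$}\label{sec:PG}

For $g\in L$ write $g^{(1)}=g$ and $g^{(2)}=g^{\bar t_1}$, and use the
same notation for subgroups of $L$. Put $p_i=\bar t_i^{-1}\bar t_1$, so
that $p_1=1$, and let
\[ P=\bk{L^{(1)},L^{(2)},p_2,\ldots,p_r},\qquad
   E=\bk{K^{(1)},K^{(2)},p_2,\ldots,p_r}. \]
Thus $E\le P\le T$. By Lemma \ref{lem:retract} the $\bar v_i$ are
independent in $K(v_1,\ldots,v_r)$. Lemma \ref{lem:glue} therefore
shows that $P$ is a hyperbolic limit group with relative presentation
\begin{equation}\label{eq:P}
P=\bk{L^{(1)},L^{(2)},p_2,\ldots,p_r\mid
  p_i^{-1}\bar v_i^{(1)}p_i=\bar v_i^{(2)},\ 1\le i\le r}.
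\end{equation}

Since $\pi(\bar v_i)=\sigma$, there is an epimorphism
$\pi_P:P\to\Gamma_{2,r-1}$ which is given by $\pi$ on each copy of $L$
and sends $p_2,\ldots,p_r$ to a basis of $F_{r-1}$. We give $P$ the
parity pulled back by $\pi_P$.

We have $p_iK^{(2)}p_i^{-1}=K^{\bar t_i}$. The mirror image $\bar L$ of
$L$ lies in the group generated by $K$ and the $K^{\bar t_i}$, and on
each of these groups $\pi_P$ is the map $g\mapsto\sigma^{\alpha(g)}$.
As $\alpha(\bar u)=\beta(u)$, we obtain
\begin{equation}\label{eq:mirror}
\bar u\in E\quad\text{and}\quad\pi_P(\bar u)=\sigma
\qquad\text{for every }u\in\W.
\end{equation}

Now take a second copy $P'=\{g'\mid g\in P\}$ of $P$. Let $G$ be the
group generated by $P$, $P'$ and stable letters $z_u,z'_u$, for
$u\in\U_1\cup\U_2$, subject to the relations
\begin{equation}\label{eq:G}
ab=(ba)',\qquad
z_u^{-1}u^{(j)}z_u=(\bar u)',\qquad
(z'_u)^{-1}\,\bar u\,z'_u=(u^{(j)})'
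\qquad (u\in\U_j,\ j=1,2).
\end{equation}
It is the fundamental group of a graph of groups with two vertices and
no loops. Put
\[ n=2(r-1)+2|\U_1|+2|\U_2|. \]

\begin{prop}\label{prop:G}
$G$ is a non-abelian hyperbolic limit group. There is an epimorphism
$G\to\Gamma_{4,n}$ such that the pulled back parity extends those of
$P$ and $P'$, and all the $z_u,z'_u$ are even.
\end{prop}

\begin{proof}
Embed $P'$ in $T$ by $g'\mapsto\bar g$. The two elements identified by
a relation of (\ref{eq:G}) are then both conjugate in $T$ to $ab$, to
$u$, or to $\bar u$ respectively. The first assertion follows from
Proposition \ref{prop:seed}(3) and Lemma \ref{lem:glue}.

Use $\pi_P$ to map $P$ and $P'$ to two copies of $\Gamma_{2,r-1}$ in
$\Gamma_{4,n}$, involving different copies of $R$ and disjoint parts of
a basis of $F_n$. Both $ab$ and $(ba)'$ go to $\sigma$. Consider a
stable letter $z$ in (\ref{eq:G}). By (\ref{eq:mirror}) and the
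definition of $\W$, its image has to conjugate some $\sigma^g$ to some
$\sigma^h$, where $g$ and $h$ lie in copies of $R$. Multiplying $g$ and
$h$ on the left by $\sigma$ if necessary, we may take them to be even.
Send $z$ to $g^{-1}\zeta h$, where $\zeta$ is a basis element of $F_n$
that has not yet been used. This uses up the basis of $F_n$, so the
resulting homomorphism is onto.
\end{proof}

The last ingredient is proved in Section \ref{sec:transmit}.

\begin{prop}\label{prop:upper}
$d(G^+)\le 4m+n$.
\end{prop}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U=G^+$. Propositions \ref{prop:lower}, \ref{prop:G} and
\ref{prop:upper} give
\[ 4m+n+1\le d(\Gamma_{4,n})\le d(G)\le d(U)+1\le 4m+n+1, \]
so equality holds throughout.
\end{proof}

\begin{cor}
For every integer $k\ge-1$ there is a non-abelian hyperbolic limit
group $G_k$ with a subgroup $U_k$ of index two such that
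$d(U_k)-d(G_k)=k$.
\end{cor}

\begin{proof}
Take $G_k=G*F_{k+1}$, with $F_{k+1}$ even. Its even part is isomorphic
to $U*F_{2k+2}$, and Grushko's theorem applies.
\end{proof}

\subsection{Two questions}

Our argument uses the fact that a group on which inversion is an
automorphism is abelian. It is specific to index two, and we do not
know the answers to the following questions.

\begin{question}
Does Question \ref{q:KZ} have a positive answer when the index is an
odd prime?
\end{question}

\begin{question}
Is $d(U)\ge d(G)-1$ for every finite index subgroup $U$ of a limit
group $G$?
\end{question}

\section{Graphs of groups and transmissions}

\subsection{Gluing subgroups of a limit group}\label{sec:gluing}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
The assignment respects the edge relations, so it defines a
homomorphism. Consider the image of a reduced closed $\G$-path. Since
different edges use different stable letters, a pinch
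$\tau_j^{\mp1}u_j^l\tau_j^{\pm1}$ in this image can only come from a
subpath $e_j^{\pm1}ge_j^{\mp1}$ in which $g$ lies in the corresponding
boundary subgroup. A reduced path has no such subpath, so the
homomorphism is injective by Britton's Lemma. Hence $\pi_1(\G)$ is a
limit group.

The groups $\bk{u_j}$ are malnormal in $T$, and conjugates of two
different ones meet trivially. As $\G$ has no loops, it follows that
distinct adjacent edges of the Bass--Serre tree have stabilizers with
trivial intersection. If a copy of $\Z^2$ fixed no vertex, it would
translate along a line, and one of its non-trivial elements would fix
that line pointwise. This is impossible, so every copy of $\Z^2$ is
conjugate into a vertex group. Now apply Theorem \ref{thm:facts}(3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:retract}]
Applying $\rho$ shows that no $u_j$ is a proper power and that $u_i$ is
not conjugate to $u_j^{\pm1}$ for $i\neq j$. If the centralizer of
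$u_j$ were not cyclic, then by Theorem \ref{thm:facts} the element
$\rho(u_j)$ would be conjugate into some $\bk{v_i}$, contrary to the
hypothesis.
\end{proof}

\subsection{When all the edge elements are odd}

\begin{lem}\label{lem:even}
Let $H$ be a group with a parity, generated by subgroups $H_1,H_2$ and
even elements $z_0=1,z_1,\ldots,z_k$. Suppose that for each
$0\le j\le k$ there is an odd element $u_j\in H_1$ with
$u_j^{z_j}\in H_2$. Then
\[ H^+=\bk{H_1^+,H_2^+,z_1,\ldots,z_k}. \]
\end{lem}

\begin{proof}
Let $S\le H^+$ be the group on the right. The odd element $u_0$ lies in
$H_1\cap H_2$, so it normalizes $H_1^+$ and $H_2^+$, and
$H=\bk{S,u_0}$. Moreover
\[ u_0^{-1}z_ju_0=(u_0^{-1}u_j)\,z_j\,
   \bigl((u_j^{z_j})^{-1}u_0\bigr)\in H_1^+z_jH_2^+ . \]
Since $u_0^2\in S$, it follows that $u_0$ normalizes $S$ and that
$H=S\cup Su_0$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:upper}}
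\label{sec:transmit}

Let $S\le G^+$ be generated by $X^{(1)},X^{(2)},p_2,\ldots,p_r$, by
their copies in $P'$, and by all the $z_u,z_u'$. Then $S$ is generated
by $4m+n$ elements. We show that $S=G^+$.

Since $X$ contains $K^+$, the group $S$ contains the even parts of
$K^{(1)}$ and $K^{(2)}$. The elements $\bar v_i\in K$ are odd, so Lemma
\ref{lem:even} and the relations (\ref{eq:P}) give $E^+\le S$. By
(\ref{eq:mirror}) we therefore have $\bar u^2\in S$ for all
$u\in\U_1\cup\U_2$. In the same way $(\bar u^2)'\in S$.

We now transmit these squares through the edges. By (\ref{eq:G}), the
group $S$ contains the squares of $u^{(j)}$ and of $(u^{(j)})'$ for
every $u\in\U_j$. By Proposition \ref{prop:seed}(2) it then contains
the even parts of all four copies of $L$. Lemma \ref{lem:even}, applied
to (\ref{eq:P}), shows that $S$ contains $P^+$ and $(P')^+$. All the
edge elements in (\ref{eq:G}) are odd, so a last application of Lemma
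\ref{lem:even} gives $S=G^+$. \qed

\section{The group $L^+$ modulo squares}\label{sec:squares}

\subsection{Preliminaries}

Let $w_0=ab\in\W$, and put
\[ N=\{g\in L\mid \pi(g)=1,\ \beta(g)=0\},\qquad
   M=\bk{w^2\mid w\in\W}. \]
The set $\W$ is invariant under conjugation, so $M\le N$ are normal
subgroups of $L$. If $g\in N$ then $w_0g\in\W$. Hence in $L/M$ we have
$w_0^2=(w_0g)^2=1$, and so $w_0gw_0^{-1}=g^{-1}$. It follows that
\[ A=N/M \]
is abelian. We write $A$ additively and make it a left module by
conjugation. The element $w_0$ acts on $A$ as $-1$.

Let $X_0=\bk{x_1,y_1,\ldots,x_r,y_r}\le L^+$. By (\ref{eq:L}) and Lemma
\ref{lem:leaves} we have $K^+\le X_0$, and therefore
$L=\bk{X_0,w_0}$. The map $(\pi,\beta)$ sends $b\in X_0$ to the
generator of the factor $\Z/2$ of $R^+\times\Z/2$, and $\pi(X_0)=R^+$
by Proposition \ref{prop:R}(1). So this map identifies $L^+/N$ with
\[ Q=R^+\times\Z/2, \]
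and $X_0$ maps onto $Q$. We regard $A$ as a $\Z Q$-module.

If a subgroup of $L^+/M$ maps onto $Q$, then its intersection with $A$
is a submodule. In particular
\[ A_0=(X_0M/M)\cap A \]
is a submodule.

\subsubsection{The strategy}

We first show that $A/A_0$ needs only $36$ generators. We then modify
the generators of the $72$ leaves of type II so that each pair of these
leaves yields one generator of $A/A_0$. Both steps rest on coprimality
devices that are familiar from the study of augmentation ideals and
relation modules of free products \cite{GL,BT}. In particular, the
condition that integers of the form $(q+1)^q-1$ be coprime is used in
\cite{BT}.

\subsection{The module $A/A_0$}

\begin{lem}\label{lem:36}
The $\Z Q$-module $A/A_0$ is generated by $36$ elements.
\end{lem}

\begin{proof}
Write $C=A/A_0$. As $w_0$ acts as $-1$, every submodule of $A$ is
normal in $L/M$. Let $\Lambda=(L/M)/A_0$. The image of $X_0$ in
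$\Lambda$ is a complement to $C$ in $\Lambda^+$. We identify this image
with $Q$, so that $\Lambda^+=C\rtimes Q$. For $g\in Q$ write
\[ w_0gw_0^{-1}=f(g)\,g^*,\qquad f(g)\in C,\quad g^*\in Q. \]
Since $w_0$ acts on $C$ as $-1$, the elements $g$ and $g^*$ act on $C$
in the same way. Therefore
\begin{equation}\label{eq:derivation}
f(gh)=f(g)+g\cdot f(h).
\end{equation}

Let $C_1$ be the submodule generated by $f(Q)$. The involution $w_0$
normalizes $C_1\rtimes Q$, and $\Lambda=\bk{Q,w_0}$. Hence
$\Lambda^+=C_1\rtimes Q$, that is, $C_1=C$. The group $Q$ is generated
by $b$ and by the images of the groups $B_s$ in the factor $R^+$. Also
$f(b)=0$, because $w_0bw_0^{-1}\in K^+\le X_0$. By
(\ref{eq:derivation}), the module $C$ is thus generated by the elements
$f(c_{s,i})$.

Put $c_{s,i}=1$ for $i>d_s$, and consider the $36$ elements
\[ \phi_s=\sum_{g\in B_s}f(g)\quad(1\le s\le6),\qquad
   \psi_i=\sum_{s=1}^6f(c_{s,i})\quad(1\le i\le30). \]
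For $c\in B_s$, equation (\ref{eq:derivation}) gives
\[ \phi_s=\sum_{g\in B_s}f(cg)=|B_s|\,f(c)+c\cdot\phi_s. \]
So modulo the submodule generated by these $36$ elements, $f(c_{s,i})$
has order a power of $q_s$. For fixed $i$, the six elements
$f(c_{s,i})$ then have pairwise coprime orders and sum to zero.
Therefore they all vanish.
\end{proof}

\subsection{Modifying the generators}

\begin{lem}\label{lem:X}
There is a subgroup $X\le L^+$, generated by $m$ elements, such that
$K^+\le X$ and $XM=L^+$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:36} we can choose elements $e_{s,h}\in A$, for
$1\le s\le3$ and $1\le h\le12$, that generate $A$ as a module together
with $A_0$. Put $e_{s+3,h}=e_{s,h}$.

Consider the leaf $(s,h)$ of type II, with generators $x,y$, word
$\omega$ and value $v$, and write $q=q_s$. The images of $x$ and $y$ in
$Q$ commute. Since $\beta(y)=\beta(a)=0$, we also have $y^q=1$ in $Q$.
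For $e,e'\in A$, moving the factors that lie in $A$ to the left gives
the equality
\begin{equation}\label{eq:fox}
\omega(ex,e'y)=(\partial_x\cdot e+\partial_y\cdot e')\,v
\end{equation}
in $L/M$. Here $\partial_x,\partial_y\in\Z Q$ are the Fox derivatives
of $\omega$, namely
\[ \partial_x=1+x+\cdots+x^q-x^qy,\qquad \partial_y=x^q(x-1). \]
In the commutative subring of $\Z Q$ generated by $x^{\pm1}$ and $y$,
the ideal generated by $\partial_x$ and $\partial_y$ contains $x-1$. It
therefore contains $(q+1)-y$, and hence $(q+1)^q-y^q=\mu_s$. Choose
$\lambda,\lambda'$ in this subring with
\[ \partial_x\lambda+\partial_y\lambda'=\mu_s. \]
Let $\tilde x,\tilde y\in L^+$ be elements whose images in $L/M$ are
$(\lambda\cdot e_{s,h})x$ and $(\lambda'\cdot e_{s,h})y$. By
(\ref{eq:fox}),
\begin{equation}\label{eq:gain}
\omega(\tilde x,\tilde y)\,v^{-1}=\mu_se_{s,h}\qquad\text{in }L/M.
\end{equation}

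Let $X$ be generated by the unmodified generators $x,y$ of the leaves
of type I and by the modified generators $\tilde x,\tilde y$ of the
leaves of type II. These are $m$ elements. The group $X$ contains the
values of type I. So it contains $K^+$, and hence the values of all the
leaves.

The modifications do not change images in $Q$. Thus $X$ maps onto $Q$,
and $A_1=(XM/M)\cap A$ is a submodule. By (\ref{eq:gain}) it contains
$\mu_se_{s,h}$ and $\mu_{s+3}e_{s,h}$ for $s\le3$. By
(\ref{eq:coprime}) it contains every $e_{s,h}$. It then contains the
elements by which the generators were modified, so that $X_0\le XM$
and $A_0\le A_1$. We conclude that $A_1=A$, and therefore $XM=L^+$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:seed}}

Take $X$ as in Lemma \ref{lem:X}. Since $L^+$ is finitely generated,
there is a finite set $\W_0\subset\W$ with
$L^+=\bk{X,\ w^2\ (w\in\W_0)}$. It remains to achieve independence. For
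$w\in\W$ and $k\ge1$, free cancellation gives
\begin{equation}\label{eq:three}
w^2=(wa^{4k})^2\,(a^{2k}wa^{4k})^{-2}\,(a^{2k}w)^2.
\end{equation}
Since $a^2\in N$, the three elements in parentheses lie in $\W$.

As $\beta(w)=1$, we can write $\rho(w)=a^iga^j$, where the reduced word
$g$ begins and ends with $b^{\pm1}$. The images under $\rho$ of the
three elements are conjugate to
\[ ga^{i+j+4k},\qquad ga^{i+j+6k},\qquad ga^{i+j+2k}. \]
For large $k$ these words are cyclically reduced, and in each of them
the displayed power of $a$ is strictly longer than every other
syllable. Such a word is not a proper power. Furthermore, the length of
its longest syllable, and the generator of which that syllable is a
power, are invariants of its conjugacy class up to inversion.

Go through $\W_0$ twice, each time replacing every $w$ by the three
elements in (\ref{eq:three}). Call the resulting sets $\U_1$ and
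$\U_2$. Choose the successive values of $k$ so large that the longest
syllables all have different lengths, and are longer than all the words
$v_i$ and $ab$. Item (2) of the proposition holds by (\ref{eq:three}).

For $u\in\U_1\cup\U_2$, the longest syllable of the cyclic word
$\rho(u)$ is a power of $a$, while that of $\rho(\bar u)$ is a power of
$b$. So the elements $\rho(u)$ and $\rho(\bar u)$, together with the
$v_i$, the $\bar v_i$ and $ab$, are independent in $K$. Item (3) now
follows from Lemma \ref{lem:retract}. \qed

\section{The rank of $\Gamma_{k,n}$}

\subsection{Folding without transmissions}\label{sec:fold}

We use foldings of graphs of groups \cite{KMW}. As in \cite{Touikan},
we fold for as long as possible without making any transmission.
Compare also \cite{Weidmann}.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Write $\Gamma=\Gamma_{k,n}$ and $D=km+n$. Then $\Gamma=\pi_1(\cA)$,
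where $\cA$ has a central vertex with group $\bk{\sigma}$, $n$ loops at
this vertex, and $k$ further edges leading to copies of $R$. All the
edge groups are $\bk{\sigma}$. By Proposition \ref{prop:R}(2) and
Grushko's theorem, the group
\[ \widehat\Gamma=\Gamma/\ncl{\sigma}
   =\widehat R*\cdots*\widehat R*F_n \]
has rank $D$.

Suppose that $\Gamma$ is generated by $D$ elements. Consider the finite
graphs of groups $\cB$ with trivial edge groups that satisfy
\begin{equation}\label{eq:complexity}
b_1(\cB)+\sum_vd(\cB_v)\le D
\end{equation}
and have a morphism to $\cA$ which takes edges to edges, is injective
on vertex groups, and is surjective on fundamental groups. Here
$b_1(\cB)$ is the first Betti number of the underlying graph. A
subdivided wedge of at most $D$ circles is an example. Choose $\cB$
with as few edges as possible. It has at least one edge, since $\Gamma$
is not elliptic. Let $\varphi$ be the induced equivariant map of
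Bass--Serre trees.

If $\varphi$ were injective, then $\pi_1(\cB)\to\Gamma$ would be an
isomorphism, and the edges in the image of $\varphi$ would have trivial
stabilizers in $\Gamma$. These stabilizers have order two. So there are
distinct edges $e,e'$, with a common initial vertex, such that
$\varphi(e)=\varphi(e')$.

Suppose that $e$ and $e'$ lie in different orbits of unoriented edges.
Fold them together, and replace the new vertex group by its image in
$\Gamma$. The edge groups remain trivial. Either two vertex groups are
replaced by a group generated by conjugates of them, or $b_1$ drops by
one and a vertex group acquires one more generator. In both cases
(\ref{eq:complexity}) is preserved and the number of edges decreases.
This contradicts the choice of $\cB$.

So $e$ and $e'$ lie in the same orbit. Since $\Gamma$ acts without
inversions, $e'=ge$ for some $g\neq1$ that fixes their common initial
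vertex. The image of $g$ in $\Gamma$ is non-trivial and fixes
$\varphi(e)$, so it is conjugate to $\sigma$.

After a conjugation, we have thus found a subgroup $J$ of one of the
copies of $R$ which contains an $R$-conjugate of $\sigma$ and which
generates $\Gamma$ together with at most $D-d(J)$ other elements. The
image of $J$ in $\widehat\Gamma$ lies in a subgroup of rank less than
$d(J)$. Indeed, if $d(J)\le m$ this is Proposition \ref{prop:R}(3), and
if $d(J)>m$ we can take the corresponding copy of $\widehat R$. Hence
$d(\widehat\Gamma)<D$, which is a contradiction.
\end{proof}

\subsection{The construction of $R$}\label{sec:R}

Put $\ell=1100m^2$, so that $q_s>2m\ell$ for every $s$. For
$1\le j\le m\ell$ let $\gamma_s(j)\in B_s$ be the element with
coordinates $(j,j^2,\ldots,j^{d_s})$ in the basis
$c_{s,1},\ldots,c_{s,d_s}$. We call these elements \emph{marked}. They
have two properties.
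\begin{itemize}
\item[(M1)] The marked elements and their inverses are non-trivial and
  pairwise distinct, and none of them is a basis element.
\item[(M2)] A coset of a proper subgroup of $B_s$ contains at most $30$
  marked elements, and at most $30$ inverses of marked elements.
\end{itemize}
Property (M1) holds because $0<j<q_s/2$ and all the coordinates are
non-zero. For (M2), such a coset lies in an affine hyperplane, and a
non-zero polynomial of degree at most $30$ over $\Z/q_s$ has at most
$30$ roots.

Partition $\{1,\ldots,m\ell\}$ into $m$ intervals $I_c$ of length
$\ell$, indexed by the basis elements $c$ of the groups $B_s$. If
$c\in B_s$, choose an ordering $s_1,\ldots,s_6$ of $1,\ldots,6$ with
$s_2=s$, and put
\[ W_c=\prod_{j\in I_c}\gamma_{s_1}(j)\gamma_{s_2}(j)\cdots
   \gamma_{s_6}(j)\in B. \]
Define
\[ R=\bigl(B*\bk{\sigma\mid\sigma^2}\bigr)\big/
   \ncl{\sigma c^{-1}\sigma W_c},\qquad\text{so that}\qquad
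   \widehat R=B\big/\ncl{c^{-1}W_c}, \]
where $c$ runs over all $m$ basis elements.

We treat these two quotients simultaneously. Let $\Phi\to\Psi$ denote
either $B*\bk{\sigma}\to R$ or $B\to\widehat R$. We regard $\Phi$ as a
free product of seven or six finite groups, and measure length in
syllables. The relators are cyclically reduced, of length $6\ell+3$ or
$6\ell+1$.

Among any four consecutive syllables of a cyclic relator there is a
marked one. By (M1), a marked element or its inverse determines the
relator in which it occurs, its position, and the direction of reading.
Allowing for the first and last syllables of a piece, which may be
split, we see that pieces have length at most $5$. So the symmetrized
set of relators satisfies the condition $C'(1/\ell)$ over the free
product.

Greendlinger's Lemma for free products \cite[Theorem V.9.3]{LS} states
that, under $C'(\lambda)$ with $\lambda\le1/6$, the normal form of a
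non-trivial element of the kernel contains a proportion greater than
$1-3\lambda$ of a cyclically reduced conjugate of a relator or of its
inverse. In particular the free factors embed in the quotient. In our
case this gives:
\begin{itemize}
\item[$(*)$] Every non-trivial element of $\ker(\Phi\to\Psi)$ contains
  a subword consisting of all but $20$ consecutive syllables of a
  cyclic relator or of its inverse. This subword is equal in $\Psi$ to
  a word of length $20$.
\end{itemize}

\subsection{Lifting subgroups of small rank}

The next lemma uses the shortening move of Arzhantseva and Olshanskii
\cite{AO}, applied to graphs of finite groups.

\begin{lem}\label{lem:lift}
Let $J\le\Psi$ have rank $k\le m$. Then $J$ is the image of a subgroup
$H\le\Phi$ of rank $k$ such that either $H\to J$ is an isomorphism, or
$H$ contains a conjugate of each of $B_1,\ldots,B_6$.
\end{lem}

\begin{proof}
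Let $\cT$ be the tree whose vertices are the elements of $\Phi$ and the
left cosets of its free factors, each element being joined to the
cosets that contain it. A segment between two elements of $\Phi$ spells
a reduced word. It reads one syllable each time it passes through a
coset.

The \emph{size} of a finitely generated subgroup $H\le\Phi$ is the
number of edges of $H\backslash\cT_H$, where $\cT_H$ is a minimal
$H$-invariant subtree. Among the subgroups of rank $k$ with image $J$,
choose one, $H$, of least size. Suppose that $H\to J$ is not injective
and that, for some $s$, the group $H$ contains no conjugate of $B_s$.
We shall find such a subgroup of smaller size.

The free factors embed in $\Psi$, so a non-trivial element of the
kernel of $H\to J$ is hyperbolic. Apply $(*)$ to a cyclically reduced
conjugate of this element. We find that its axis, and hence $\cT_H$,
contains a segment $\gamma$ that spells a subword as in $(*)$. This
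segment passes through at least $\ell-20$ cosets of $B_s$. The
syllables read there are distinct, and either they are all marked or
their inverses are all marked.

Let $\Delta=H\backslash\cT_H$, regarded as a graph of groups with
trivial edge groups and vertex groups $H_v$. Grushko's theorem gives
\[ b_1(\Delta)+\sum_vd(H_v)=k\le m. \]
Call a vertex of $\Delta$ \emph{special} if it has valence at least
three or has a non-trivial group. By minimality of $\cT_H$, vertices of
valence one are special. If there is no special vertex then $\Delta$ is
a circle, and we declare one of its vertices to be special. The special
vertices cut $\Delta$ into arcs. If $k'$ vertices have non-trivial
groups, an Euler characteristic count bounds the number of arcs by
\[ \max\{1,\ 3b_1(\Delta)+2k'-3\}\le3m. \]
In particular there are at most $6m$ edge ends at special vertices.

We now count the passages of $\gamma$ through cosets of $B_s$. At a
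vertex $hB_s$, the $H$-orbits of edges correspond to the cosets of the
proper subgroup $H^h\cap B_s$. Since $B_s$ is abelian, this subgroup
depends only on the image of $hB_s$ in $\Delta$. The syllable read at a
passage is determined modulo this subgroup by the incoming and outgoing
edges in $\Delta$. By (M2), at most $30(6m)^2=1080m^2$ of the passages
lie over special vertices. Two passages over the same non-special
vertex would read equal or inverse syllables. So by (M1) there is at
most one passage over each non-special vertex.

Consequently some arc of $\Delta$ contains in its interior at least
\[ \frac{\ell-20-1080m^2}{3m}\ge66 \]
images of cosets of $B_s$, each of which is visited exactly once by the
projection of $\gamma$. This projection does not backtrack inside the
arc, and it crosses the whole arc at most once. It therefore meets the
interior of the arc in at most three subpaths: an initial one, a
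complete crossing, and a terminal one. One of these subpaths visits at
least $22$ of the vertices just mentioned. Let $\delta$ be its part
between the first and the last of them.

Then $\delta$ is an embedded path with more than $40$ edges, and it
contains no special vertex. The projection of $\gamma$ visits each
endpoint of $\delta$ only once. So it traverses $\delta$ exactly once
and does not otherwise meet it.

Attach to $\Delta$ a new path $\delta'$ of $40$ edges, with trivial
groups, that joins the endpoints of the projection of $\gamma$ and
spells the word of length $20$ given by $(*)$. Then delete the interior
of $\delta$, and call the result $\Delta'$. The closed path formed by
$\gamma$ and $\delta'$ spells an element that is trivial in $\Psi$, and
it traverses each of $\delta$ and $\delta'$ exactly once. Hence
$\Delta'$ is connected. Moreover, taking the initial vertex of $\gamma$
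as the base point, the fundamental groups of $\Delta$,
$\Delta\cup\delta'$ and $\Delta'$ all have image $J$ in $\Psi$.

The graph of groups $\Delta'$ has the same first Betti number and the
same non-trivial vertex groups as $\Delta$. So the image $H'$ of
$\pi_1(\Delta')$ in $\Phi$ is generated by $k$ elements. As $H'$ maps
onto $J$, its rank is $k$. The Bass--Serre tree of $\Delta'$ maps
equivariantly onto an $H'$-invariant subtree of $\cT$, taking edges to
edges. The size of $H'$ is therefore at most the number of edges of
$\Delta'$, which is less than the size of $H$. This contradicts the
choice of $H$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:R}}

Every relator of $R$ contains $\sigma$ twice, so $R$ has a parity for
which $\sigma$ is odd and $B$ is even. The relations say that
$\sigma c\sigma=W_c$. Thus the involution $\sigma$ normalizes the image
of $B$, and this proves (1).

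Suppose that $H\le\Phi$ contains a conjugate of each $B_s$. By Kurosh's
theorem, $H$ has a free factor which is a free product of conjugates of
$B_1,\ldots,B_6$. By Grushko's theorem $d(H)\ge m$. If equality holds,
then $H$ is equal to this free factor and so contains no odd element.

For (2), it is clear that $d(\widehat R)\le m$. Apply Lemma
\ref{lem:lift} with $J=\Psi=\widehat R$ to obtain $H\le B$ of rank
$d(\widehat R)$. If $H\cong\widehat R$, then $H$ contains a subgroup
isomorphic to each $B_s$. Finite subgroups of $B$ are conjugate into
the factors, and the factors have coprime orders, so this subgroup is a
conjugate of $B_s$. Hence in both cases of the lemma $H$ contains a
conjugate of each $B_s$, and $d(\widehat R)=d(H)\ge m$.

For (3), apply Lemma \ref{lem:lift} to $J\le R$, obtaining
$H\le B*\bk{\sigma}$ of rank $k\le m$. Since $J$ contains an odd
element, so does $H$. The second case of the lemma is therefore
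excluded, and $H\cong J$ contains an involution. As the $B_s$ have odd
order, this involution is a conjugate $\sigma^g$ of $\sigma$. By the
theorems of Kurosh and Grushko,
\[ H=\bk{\sigma^g}*H_1\qquad\text{with}\quad d(H_1)=k-1. \]
The image of $J$ in $\widehat R$ is the image of $H_1$, so its rank is
less than $k$. \qed

\begin{thebibliography}{99}

\bibitem{AO} G.~N. Arzhantseva and A.~Yu. Olshanskii, The class of
groups all of whose subgroups with lesser number of generators are free
is generic, \emph{Math. Notes} 59 (1996), 350--355.

\bibitem{BK} M.~R. Bridson and D.~H. Kochloukova, Volume gradients and
homology in towers of residually-free groups, \emph{Math. Ann.} 367
(2017), 1007--1045.

\bibitem{BT} M.~R. Bridson and M. Tweedale, Deficiency and abelianized
deficiency of some virtually free groups, \emph{Math. Proc. Cambridge
Philos. Soc.} 143 (2007), 257--264.

\bibitem{CG} C. Champetier and V. Guirardel, Limit groups as limits of
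free groups, \emph{Israel J. Math.} 146 (2005), 1--75.

\bibitem{GL} K.~W. Gruenberg and P.~A. Linnell, Generation gaps and
abelianized defects of free products, \emph{J. Group Theory} 11 (2008),
587--608.

\bibitem{KMW} I. Kapovich, R. Weidmann and A. Myasnikov, Foldings,
graphs of groups and the membership problem, \emph{Internat. J. Algebra
Comput.} 15 (2005), 95--128.

\bibitem{KM} O. Kharlampovich and A. Myasnikov, Irreducible affine
varieties over a free group, I and II, \emph{J. Algebra} 200 (1998),
472--516 and 517--570.

\bibitem{KZ} D.~H. Kochloukova and P.~A. Zalesskii, Subgroups and
homology of extensions of centralizers of pro-$p$ groups, \emph{Math.
Nachr.} 288 (2015), 604--618.

\bibitem{Levitt} G. Levitt, Generalized Baumslag--Solitar groups: rank
and finite index subgroups, \emph{Ann. Inst. Fourier} 65 (2015),
725--762.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group
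Theory}, Springer, 1977.

\bibitem{LSch} R.~C. Lyndon and M.~P. Sch\"utzenberger, The equation
$a^M=b^Nc^P$ in a free group, \emph{Michigan Math. J.} 9 (1962),
289--298.

\bibitem{Sela} Z. Sela, Diophantine geometry over groups I:
Makanin--Razborov diagrams, \emph{Publ. Math. IH\'ES} 93 (2001),
31--105.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Touikan} N.~W.~M. Touikan, The fully residually $F$ quotients
of $F*\langle x,y\rangle$, \emph{Groups Geom. Dyn.} 6 (2012), 155--220.

\bibitem{Weidmann} R. Weidmann, The Nielsen method for groups acting on
trees, \emph{Proc. London Math. Soc.} 85 (2002), 93--118.

\bibitem{WG} T.~S. Weigel and J.~S. Gutierrez, Normal subgroups in
limit groups of prime index, \emph{J. Group Theory} 21 (2018), 83--100.

\end{thebibliography}

\end{document}
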